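\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\newcommand{\pA}{\mathsf A}
\newcommand{\pB}{\mathsf B}
\newcommand{\pF}{\mathsf F}
\newcommand{\pG}{\mathsf G}
\newcommand{\pH}{\mathsf H}
\newcommand{\pP}{\mathsf P}
\newcommand{\pQ}{\mathsf Q}
\newcommand{\pU}{\mathsf U}
\newcommand{\pp}{\mathsf p}
\newcommand{\pu}{\mathsf u}
\newcommand{\pv}{\mathsf v}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\sig}{sig}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Matrix Extension with Symmetry by Orthogonal Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
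\maketitle

\begin{abstract}
Consider an $r\times s$ Laurent polynomial matrix $\pP$ that has compatible symmetry and satisfies $\pP\pP^*=I_r$. Han and Zhuang proved that $\pP$ can be completed to a square paraunitary matrix with compatible symmetry, without increasing the largest support length in any column, and that $\pP$ is a cascade of elementary factors. We give a short, self-contained proof of both results. After the substitution $z=w^2$, all entries can be centered at the origin. Two orthogonal projections then determine a paraunitary factor of degree one that shortens all the rows together and leaves the shorter columns untouched. The proof needs only the two highest coefficients of the orthogonality relation and the Gram--Schmidt process. It is constructive, and two examples show the resulting algorithm at work.
\end{abstract}

\section{Introduction and Main Results}

Finding the high-pass filters of an orthogonal filter bank, or the multiwavelets that belong to a refinable function vector, amounts to completing some given rows of Laurent polynomials to a paraunitary matrix \cite{LLS,V}. One wants the new rows to be as short as the given ones and to inherit their symmetry. Han and Zhuang \cite{HZ} showed that both aims can always be met, and our purpose is to give a simpler proof of their result. We begin with the notation needed to state it.

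Fix integers $1\le r\le s$ and a subfield $\F$ of $\C$ with
\begin{equation}\label{F}
\bar x\in\F\quad\text{for all }x\in\F,\qquad\qquad \sqrt y\in\F\quad\text{for all positive }y\in\F.
\end{equation}
All matrices below have Laurent polynomial entries with coefficients in $\F$. Vectors are rows, and $\e_k$ is the $k$th coordinate row. The adjoint of $\pP(z)=\sum_kP_kz^k$ is $\pP^*(z):=\sum_k\overline{P_k}^Tz^{-k}$. A square matrix is \emph{paraunitary} if $\pP\pP^*=I$, and then also $\pP^*\pP=I$. The \emph{length} $\len(\pp)$ of a nonzero Laurent polynomial is its largest exponent minus its smallest, and $\len(0):=0$.

A \emph{pattern} is a diagonal matrix $\Theta(z)=\diag(\varepsilon_iz^{c_i})$ with $\varepsilon_i=\pm1$ and $c_i\in\Z$. A matrix $\pP$ has \emph{type} $(\Theta_1,\Theta_2)$ if
\begin{equation}\label{type}
\pP(z)=\Theta_1^*(z)\,\pP(1/z)\,\Theta_2(z).
\end{equation}
Each entry of such a matrix is symmetric or antisymmetric about a point of $\frac12\Z$. A matrix that has a type is said to have \emph{compatible symmetry}; this is the definition of \cite{HZ}, written with diagonal matrices. A pair $(\pA,\pB)$ is \emph{mutually compatible} if $\pA$ and $\pB$ have types of the form $(\Theta_1,\Theta)$ and $(\Theta,\Theta_2)$. In that case $\pA\pB$ has type $(\Theta_1,\Theta_2)$. Taking the adjoint interchanges the two patterns of a type.

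\begin{theorem}[Han--Zhuang]\label{thm1}
Suppose that the $r\times s$ matrix $\pP$ has compatible symmetry and $\pP\pP^*=I_r$. Then Algorithm~\ref{alg} in Section~2 produces an $s\times s$ matrix $\pP_e$ with coefficients in $\F$ such that
\begin{enumerate}
\item[\rm(i)] $[I_r,\mathbf 0]\pP_e=\pP$;
\item[\rm(ii)] $\pP_e$ is paraunitary;
\item[\rm(iii)] $\pP_e$ has compatible symmetry;
\item[\rm(iv)] $\len([\pP_e]_{j,k})\le n_k:=\max_{1\le i\le r}\len([\pP]_{i,k})$ for all $1\le j,k\le s$.
\end{enumerate}
\end{theorem}

The second result describes all such matrices $\pP$. Call a pattern \emph{reduced} if every $c_i$ is $0$ or $-1$. For an arbitrary pattern $\Theta$, put
\[
\pU_\Theta:=\diag(z^{-\lceil c_i/2\rceil})E,\qquad
\widetilde\Theta:=E^T\diag(\varepsilon_iz^{c_i-2\lceil c_i/2\rceil})E,
\]
where the permutation matrix $E$ sorts the diagonal of $\widetilde\Theta$ in the order $1,-1,z^{-1},-z^{-1}$. Then $\widetilde\Theta$ is reduced, and $\pU_\Theta$ is paraunitary of type $(\Theta,\widetilde\Theta)$.

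\begin{theorem}[Han--Zhuang]\label{thm2}
Let $\pP$ be an $r\times s$ matrix, let $n$ be the largest length of its entries, and let $\Theta_1,\Theta_2$ be patterns of sizes $r,s$. Then $\pP$ has type $(\Theta_1,\Theta_2)$ and satisfies $\pP\pP^*=I_r$ if and only if there are $s\times s$ matrices $\pP_0,\ldots,\pP_{J+1}$ with coefficients in $\F$ such that
\begin{enumerate}
\item[\rm(1)] $\pP=[I_r,\mathbf 0]\pP_{J+1}\pP_J\cdots\pP_1\pP_0$;
\item[\rm(2)] $\pP_1,\ldots,\pP_J$ are paraunitary and contain only the powers $z^{-1},1,z$;
\item[\rm(3)] consecutive factors are mutually compatible: each $\pP_j$ has type $(\Phi_{j+1},\Phi_j)$ for patterns $\Phi_0,\ldots,\Phi_{J+2}$, where $\Phi_0=\Theta_2$ and the leading $r\times r$ block of $\Phi_{J+2}$ is $\Theta_1$;
\item[\rm(4)] $\pP_0=\pU_{\Theta_2}^*$ and $\pP_{J+1}=\diag(\pU_{\Theta_1},I_{s-r})$;
\item[\rm(5)] $J\le\max\{1,\lceil n/2\rceil\}$.
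\end{enumerate}
\end{theorem}

These are the two main theorems of the arXiv version of \cite{HZ}, with three necessary points made explicit. First, that paper gives $0$ the length $-\infty$. This affects (iv) only when $\pP$ has a zero column, and the bound $-\infty$ cannot hold there because $\pP_e$ is invertible. Second, the maximum with $1$ in (5) matters only when $n=0$, where $\pP=[1,1]/\sqrt2$ shows that one factor may be needed. Third, a matrix can have several types, so (3) specifies that each factor uses the same type with both of its neighbors and that the end patterns are the given ones. This strengthens the ``only if'' part, and the ``if'' part requires it.\footnote{Take $A=\frac15\left[\begin{smallmatrix}3&4\\-4&3\end{smallmatrix}\right]$ and $\pB=\frac12\left[\begin{smallmatrix}z+1/z&z-1/z\\z-1/z&z+1/z\end{smallmatrix}\right]$. Both adjacent pairs in the product $\diag(A,\pB)\diag(I_2,\pB)\diag(\pB,\pB)$ are mutually compatible, but its first entry $(7z-1/z)/10$ has no symmetry.}

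Without symmetry, the classical method removes factors $I-\Pi+z\Pi$ one at a time, where $\Pi$ is an orthogonal projection read off from an extreme coefficient; see \cite{GNS,LLS,V}. Symmetric factorizations for classes of square linear-phase filter banks go back to \cite{SVN}. The extension of a single row with symmetry was treated by Petukhov \cite{P} for real coefficients and by Han \cite{H}, and the general case is due to \cite{HZ}. Later papers deal with biorthogonal pairs \cite{Z} and with subfields that lack square roots \cite{HZ13}. We do not treat these two variants, and the comparison that follows is with \cite{HZ}.

In \cite{HZ}, each elementary factor is assembled from three kinds of block matrices: one for single rows, one for pairs of rows, and one for a remaining one-sided coefficient. Much of the proof consists in checking that these matrices do not lengthen the other rows and that the coefficients of $z^{\pm2}$ cancel in their successive products.

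Here the three constructions are replaced by the single formula \eqref{Fpm}, which treats all rows at once. The factor it defines has degree one by construction, so no cancellation in a product of factors has to be proved. There is also no case distinction according to the symmetry of rows or columns. Some ingredients have precedents. Passing to a square root of the variable and keeping track of parity is a familiar device, used for instance by Haah \cite{Haah} to factor $SU(2)$-valued Laurent polynomials. The second summands in \eqref{Fpm} play the role of the scalar $c_0$ in the block matrices of \cite{HZ}. The idea of deriving (iv) from factors that fix the shorter columns also comes from \cite{HZ}. No result of these papers is used in our proofs.

Section~2 describes the algorithm, and Section~3 applies it to two examples. Section~4, which does not depend on Section~3, proves Theorems~\ref{thm1} and~\ref{thm2}.

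\section{An Algorithm Based on Orthogonal Projections}

The algorithm works in a new variable $w$ with $z=w^2$. The \emph{degree} $\deg\pQ$ of a matrix $\pQ(w)=\sum_iQ_iw^i$ is the least $m\ge0$ such that $Q_i=\mathbf 0$ whenever $|i|>m$.

\begin{algorithm}\label{alg}
The input is a matrix $\pP$ of type $(\Theta_1,\Theta_2)$ with $\pP\pP^*=I_r$.
\begin{enumerate}
\item \emph{Centering.} Form $\pQ$ by \eqref{center}, and let $n:=\deg\pQ$ and $\pQ^{(n)}:=\pQ$.
\item \emph{Degree reduction.} For $m=n,\ldots,1$, let $\pG_m$ be the matrix that Section~2.2 associates with $\pQ^{(m)}$ and $m$, and put $\pQ^{(m-1)}:=\pQ^{(m)}\pG_m^*$.
\item \emph{Completion.} Complete the constant matrix $\pQ^{(0)}$ to a unitary matrix $\pG_0$ whose rows are joint eigenvectors of the maps \eqref{inv}. Undo the centering of $\pQ_e:=\pG_0\pG_1\cdots\pG_n$ to obtain the output $\pP_e$.
\end{enumerate}
\end{algorithm}

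\subsection{Centering}

A \emph{signature} is a pair $(S,T)$ of diagonal matrices of equal size with diagonal entries $\pm1$. Given signatures $\alpha=(S_1,T_1)$ and $\beta=(S_2,T_2)$, we say that $\pQ$ has \emph{class} $(\alpha,\beta)$ if
\begin{equation}\label{class}
\pQ(1/w)=S_1\pQ(w)S_2,\qquad \pQ(-w)=T_1\pQ(w)T_2.
\end{equation}
Equivalently, the rows of $\pQ$ are joint eigenvectors of the commuting linear involutions
\begin{equation}\label{inv}
(\sigma\pv)(w):=\pv(1/w)S_2,\qquad(\tau\pv)(w):=\pv(-w)T_2
\end{equation}
determined by $\beta$, and $\alpha$ lists their eigenvalues. Classes behave like types: $(\alpha,\beta)$ and $(\beta,\gamma)$ multiply to $(\alpha,\gamma)$, and the adjoint turns $(\alpha,\beta)$ into $(\beta,\alpha)$.

For a pattern $\Theta=\diag(\varepsilon_iz^{c_i})$, put
\[
\Lambda_\Theta(w):=\diag(w^{c_i}),\qquad \sig\Theta:=\bigl(\diag(\varepsilon_i),\ \diag((-1)^{c_i})\bigr).
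\]
Every signature comes from exactly one reduced pattern. The formula
\begin{equation}\label{center}
\pQ(w)=\Lambda_{\Theta_1}(w)\,\pP(w^2)\,\Lambda_{\Theta_2}(w)^{-1}
\end{equation}
is a bijection from the matrices $\pP$ of type $(\Theta_1,\Theta_2)$ onto the matrices $\pQ$ of class $(\sig\Theta_1,\sig\Theta_2)$. Indeed, the second identity in \eqref{class} says that $\Lambda_{\Theta_1}^{-1}\pQ\Lambda_{\Theta_2}$ is even in $w$, that is, of the form $\pP(w^2)$. The first identity is then the same as \eqref{type}, because $\Theta_i(w^2)=S_i\Lambda_{\Theta_i}(w)^2$.

As the matrices $\Lambda_\Theta$ are paraunitary, $\pP\pP^*=I$ is equivalent to $\pQ\pQ^*=I$. Each entry of $\pQ$ is twice as long as the corresponding entry of $\pP$, and its exponents lie symmetrically about $0$. Hence
\begin{equation}\label{deglen}
\deg[\pQ]_{j,k}=\len([\pP]_{j,k}).
\end{equation}

\subsection{Degree Reduction}

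Let $m\ge1$, and let $\pQ$ be an $r\times s$ matrix of class $(\alpha,\beta)$ with $\pQ\pQ^*=I_r$ and $\deg\pQ\le m$. The coefficients of $w^{2m}$ and $w^{2m-1}$ in $\pQ\pQ^*$ vanish:
\begin{equation}\label{top}
Q_mQ_{-m}^*=\mathbf 0,\qquad Q_mQ_{1-m}^*+Q_{m-1}Q_{-m}^*=\mathbf 0.
\end{equation}
By the first identity, the row spaces $V_+$ of $Q_m$ and $V_-$ of $Q_{-m}$ are orthogonal. Write $\F^{1\times s}$ as an orthogonal sum $V_+\oplus V_-\oplus V_0$, and let $\Pi_+,\Pi_-,\Pi_0$ be the matrices of the three orthogonal projections. Define
\begin{equation}\label{Fpm}
\boxed{\ \pF_+:=wQ_m+Q_{m-1}\Pi_-,\qquad \pF_-:=w^{-1}Q_{-m}+Q_{1-m}\Pi_+.\ }
\end{equation}
Let $W$ be the $\F$-linear span of the rows of $\pF_+$, $\pF_-$ and $\Pi_0$. The matrix $\pG$ associated with $\pQ$ and $m$ has as its rows an orthonormal basis of $W$ made of joint eigenvectors of $\sigma$ and $\tau$. We take its $k$th row to be $\e_k$ whenever the $k$th column of $\pQ$ has degree less than $m$. Lemma~\ref{lem} shows that such a basis exists and that $\pG$ does what the algorithm requires.

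\section{Application to Filter Banks: Two Examples}

As explained in \cite[Section~3]{HZ}, the polyphase matrix of a symmetric orthogonal low-pass filter can be transformed into a matrix $\pP$ as in Theorem~\ref{thm1}, and the new rows of $\pP_e$ then give symmetric high-pass filters. Our first example arises in this way.

\begin{example}
The filter of Geronimo, Hardin and Massopust \cite{GHM} leads in \cite[Example~1]{HZ} to
\[
\pP=\frac1{10\sqrt2}\begin{bmatrix}6\sqrt2&0&0&8\sqrt2\\4(1+z)&10&5(1-z)&-3(1+z)\end{bmatrix},
\]
with $\Theta_1=\diag(1,z^{-1})$ and $\Theta_2=\diag(1,z^{-1},-1,1)$. Here $n=1$, the space $V_\pm$ is spanned by $u_\pm=[4,0,\mp5,-3]$, and $Q_0\Pi_\pm=\mathbf 0$. As rows of $\pG_1$ we take
\[
\tfrac15[3,0,0,4],\qquad \e_2,\qquad \tfrac1{10}(w^{-1}u_-+wu_+),\qquad \tfrac1{10}(w^{-1}u_--wu_+).
\]
The rows of $\pQ\pG_1^*$ are $\e_1$ and $(\e_2+\e_3)/\sqrt2$. Completing them by $(\e_3-\e_2)/\sqrt2$ and $\e_4$ recovers the two new rows found in \cite{HZ}:
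\[
\tfrac1{10\sqrt2}[4(1+z),\,-10,\,5(1-z),\,-3(1+z)],\qquad
\tfrac1{10}[4(1-z),\,0,\,5(1+z),\,3(z-1)].
\]
\end{example}

The second example shows why the second summands in \eqref{Fpm} are needed.

\begin{example}
Let $\Theta_1=\diag(1,z^{-1})$, $\Theta_2=\diag(z^{-1},-z^{-1},1,-1)$ and
\[
\pP=\frac1{\sqrt8}\begin{bmatrix}1+z^{-1}&1-z^{-1}&2&0\\-2&0&z+1&z-1\end{bmatrix}.
\]
Again $n=1$. Now $V_\pm$ is spanned by $[1,\pm1,0,0]$ and $[0,0,1,\pm1]$, and $V_0=\{0\}$. Multiplying $\pQ$ by the obvious candidate $w^{-1}\Pi_++w\Pi_-$ leaves the nonzero term $wQ_0\Pi_-$, so the degree does not drop. Formula \eqref{Fpm} gives instead
\[
\pF_+=\frac1{\sqrt8}\begin{bmatrix}w&w&1&-1\\-1&1&w&w\end{bmatrix},\qquad
\pF_-=\frac1{\sqrt8}\begin{bmatrix}w^{-1}&-w^{-1}&1&1\\-1&-1&w^{-1}&-w^{-1}\end{bmatrix}.
\]
We form $\pG_1$ from the rows of $\pF_++\pF_-=\pQ$ and of $\pF_+-\pF_-$, and take $\pG_0=I_4$. The new rows of $\pP_e$ are $[1-z^{-1},1+z^{-1},0,-2]/\sqrt8$ and $[0,2,z-1,z+1]/\sqrt8$.
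\end{example}

\section{Proofs of Theorems~\ref{thm1} and~\ref{thm2}}

We use one fact from linear algebra.
\begin{itemize}
\item[(GS)] If $\sigma$ and $\tau$ are commuting isometric involutions of a finite-dimensional inner product space over $\F$, then every orthonormal family of joint eigenvectors extends to an orthonormal basis of joint eigenvectors.
\end{itemize}
To see this, split the space by the four orthogonal projections $\frac14(1\pm\sigma)(1\pm\tau)$ and run the Gram--Schmidt process in each summand. By \eqref{F}, the process stays within $\F$.

\begin{lemma}\label{lem}
Let $m\ge1$, and let $\pQ$ be an $r\times s$ matrix of class $(\alpha,\beta)$ with $\pQ\pQ^*=I_r$ and $\deg\pQ\le m$. Then the matrix $\pG$ of Section~2.2 exists, and
\begin{enumerate}
\item[\rm(a)] $\pG$ is an $s\times s$ paraunitary matrix of degree at most $1$ and of class $(\gamma,\beta)$ for some $\gamma$;
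\item[\rm(b)] $\pG^*\e_k^T=\pG\e_k^T=\e_k^T$ whenever the $k$th column of $\pQ$ has degree less than $m$;
\item[\rm(c)] $\deg(\pQ\pG^*)\le m-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Orthogonality.} We have $Q_{\pm m}\Pi_\pm=Q_{\pm m}$, and the product of any two of the three different projections is zero. Together with \eqref{top}, this gives
\begin{align*}
\pF_\pm\pF_\pm^*&=Q_{\pm m}Q_{\pm m}^*+Q_{\pm(m-1)}\Pi_\mp Q_{\pm(m-1)}^*,\\
\pF_+\pF_-^*&=w\,(Q_mQ_{1-m}^*+Q_{m-1}Q_{-m}^*)=\mathbf 0,\qquad \pF_\pm\Pi_0=\mathbf 0.
\end{align*}
So $\pu\pv^*$ is a constant for all $\pu,\pv\in W$. It is an inner product on $W$, since the constant term of $\pu\pu^*$ is the sum of the squared norms of the coefficients of $\pu$. The row spans of $\pF_+$, $\pF_-$ and $\Pi_0$ are mutually orthogonal. Taking the coefficient of $w$, $w^{-1}$ and $1$, respectively, maps them onto $V_+$, $V_-$ and $V_0$. Therefore $\dim W\ge s$.

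\emph{Symmetry.} By \eqref{class}, $Q_iS_2=S_1Q_{-i}$ and $Q_iT_2=(-1)^iT_1Q_i$. Thus the unitary matrix $S_2$ interchanges $V_+$ and $V_-$, while $T_2$ preserves each of them. Hence $\Pi_\pm S_2=S_2\Pi_\mp$ and $\Pi_\pm T_2=T_2\Pi_\pm$, and $\Pi_0$ commutes with $S_2$ and $T_2$. Applying \eqref{inv} row by row, we obtain
\[
\sigma\pF_\pm=S_1\pF_\mp,\qquad\tau\pF_\pm=(-1)^{m-1}T_1\pF_\pm,\qquad\sigma\Pi_0=S_2\Pi_0,\qquad\tau\Pi_0=T_2\Pi_0.
\]
So $\sigma$ and $\tau$ map $W$ to itself. They are isometries, because their effect on the constant $\pu\pv^*$ is to replace $w$ by $1/w$ or by $-w$.

\emph{Proof of (a) and (b).} If the $k$th column of $\pQ$ has degree less than $m$, then $Q_{\pm m}\e_k^T=\mathbf 0$, so $\e_k\in V_0\subseteq W$. These vectors $\e_k$ are orthonormal joint eigenvectors. By (GS) they extend to an orthonormal basis of $W$ made of joint eigenvectors. The matrix $\pG$ with these rows has degree at most $1$, has a class $(\gamma,\beta)$, and satisfies $\pG\pG^*=I_{\dim W}$. Setting $w=1$ shows that $\dim W\le s$, so $\pG$ is square and (a) holds. Order the rows so that each of the chosen $\e_k$ is the $k$th row. Then $\pG^*\e_k^T=\e_k^T$, and multiplication by $\pG$ gives $\e_k^T=\pG\e_k^T$.

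\emph{Proof of (c).} Modulo matrices of degree at most $m-1$, we have $\pQ\Pi_0\equiv\mathbf 0$ and
\begin{align*}
\pQ\pF_-^*&\equiv w^{m+1}Q_mQ_{-m}^*+w^{m}(Q_mQ_{1-m}^*+Q_{m-1}Q_{-m}^*),\\
\pQ\pF_+^*&\equiv w^{-m-1}Q_{-m}Q_m^*+w^{-m}(Q_{1-m}Q_m^*+Q_{-m}Q_{m-1}^*).
\end{align*}
Both right-hand sides vanish by \eqref{top} and its adjoint. Thus $\deg(\pQ\pv^*)\le m-1$ for every $\pv\in W$, and in particular for every row of $\pG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\pP$ have type $(\Theta_1,\Theta_2)$. The centered matrix $\pQ=\pQ^{(n)}$ has class $(\alpha,\beta_n):=(\sig\Theta_1,\sig\Theta_2)$. By \eqref{deglen}, its $k$th column has degree $n_k$, and $n=\max_kn_k$. For $m=n,\ldots,1$, Lemma~\ref{lem} provides $\pG_m$ of some class $(\beta_{m-1},\beta_m)$. The matrix $\pQ^{(m-1)}=\pQ^{(m)}\pG_m^*$ has class $(\alpha,\beta_{m-1})$ and degree at most $m-1$, and its product with its adjoint is still $I_r$.

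The rows of the constant matrix $\pQ^{(0)}$ are orthonormal joint eigenvectors of the involutions that $\beta_0$ defines on $\F^{1\times s}$. By (GS), they are the first $r$ rows of a constant unitary matrix $\pG_0$ of class $(\sig\diag(\Theta_1,\Psi),\beta_0)$, where the reduced pattern $\Psi$ records the eigenvalues of the $s-r$ new rows. The product $\pQ_e=\pG_0\pG_1\cdots\pG_n$ is paraunitary and has class $(\sig\diag(\Theta_1,\Psi),\sig\Theta_2)$. Its first $r$ rows form $\pQ$, because $\pQ^{(m-1)}\pG_m=\pQ^{(m)}$. Under \eqref{center} it corresponds to a matrix $\pP_e$ of type $(\diag(\Theta_1,\Psi),\Theta_2)$, which therefore satisfies (i)--(iii).

Now fix $k$. By (b) and descending induction on $m$, for every $m>n_k$ the $k$th column of $\pQ^{(m)}$ equals that of $\pQ$, and $\pG_m\e_k^T=\e_k^T$. Consequently
\[
\pQ_e\e_k^T=\pG_0\pG_1\cdots\pG_{n_k}\e_k^T,
\]
which has degree at most $n_k$. By \eqref{deglen}, this is (iv).
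\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
If (1)--(4) hold, then $\pP$ consists of the first $r$ rows of a paraunitary matrix of type $(\Phi_{J+2},\Theta_2)$. So $\pP\pP^*=I_r$, and $\pP$ has type $(\Theta_1,\Theta_2)$.

For the converse, apply the preceding proof to $\widetilde\pP:=\pU_{\Theta_1}^*\pP\pU_{\Theta_2}$, which has type $(\widetilde\Theta_1,\widetilde\Theta_2)$ and the same $n$. Let $J:=\max\{1,\lceil n/2\rceil\}$, and group consecutive factors as
\[
\pG_0\pG_1\cdots\pG_n=\pH_J\cdots\pH_1,
\]
with at most two of $\pG_1,\ldots,\pG_n$ in each group. Each $\pH_j$ is paraunitary of degree at most $2$. Its class is $(\sig\Phi_{j+1},\sig\Phi_j)$ for reduced patterns $\Phi_1,\ldots,\Phi_{J+1}$, where $\Phi_1=\widetilde\Theta_2$ and $\Phi_{J+1}=\diag(\widetilde\Theta_1,\Psi)$. By Section~2.1,
\[
\pP_j(w^2):=\Lambda_{\Phi_{j+1}}(w)^{-1}\,\pH_j(w)\,\Lambda_{\Phi_j}(w),\qquad 1\le j\le J,
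\]
defines a paraunitary matrix $\pP_j$ of type $(\Phi_{j+1},\Phi_j)$. Since the patterns are reduced, each entry of $\pH_j$ is multiplied here by $w^{-1}$, $1$ or $w$. The exponents of $w$ in $\pP_j(w^2)$ are thus even integers in $[-3,3]$, which proves (2).

In the product of the $\pP_j$ the inner diagonal matrices cancel, so $\widetilde\pP=[I_r,\mathbf 0]\pP_J\cdots\pP_1$. Define $\pP_0$ and $\pP_{J+1}$ by (4). Then (1) follows from $\pP=\pU_{\Theta_1}\widetilde\pP\pU_{\Theta_2}^*$, item (3) holds with $\Phi_0:=\Theta_2$ and $\Phi_{J+2}:=\diag(\Theta_1,\Psi)$, and (5) holds by the choice of $J$.
\end{proof}

\end{document}
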